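\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{tA}{Theorem A}
\newtheorem*{tB}{Theorem B}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Uniform local statistics of the shifted Schur process]{Uniform local statistics of the shifted Schur process and of large random strict plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for the shifted Schur process that holds for all nonnegative specializations and at every site, with constants independent of the specializations. At height $x$ the correlation functions are within $Cx^{-1/4}$ of those of an extended sine process. The error is smaller in the bulk, and near the boundary there is a Pfaffian approximation of the same quality. At a single time, the distance to the sine process of the same density is at most $Cx^{-1/2}$. Both exponents are optimal. For strict plane partitions we obtain a form of Vuleti\'c's limit theorem that is uniform over the whole phase space and has an explicit rate.
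\end{abstract}

\maketitle

\section{Introduction}

This paper studies the local structure of the \emph{shifted Schur process}, a measure on sequences of strict partitions introduced by Vuleti\'c \cite{V1}.

Its main example comes from \emph{strict plane partitions}, that is, plane partitions $\pi$ whose diagonals $\lambda^t$, $t\in\mathbb Z$, have distinct parts. Let $|\pi|$ be the volume and $A(\pi)$ the number of connected regions of equal positive entries. The measure $\mathfrak M_q$ gives $\pi$ a probability proportional to $2^{A(\pi)}q^{|\pi|}$. Put $r=-\log q$. Theorem B of \cite{V1} finds the limit, as $r\to0$, of the statistics of the parts of size about $x$ in the diagonals near $\lambda^t$, when $(rt,rx)$ tends to a fixed point $(\tau,\chi)$. The limit is determinantal if $\chi>0$ and Pfaffian if $x$ is constant. That theorem concerns one choice of parameters and gives no rate. It also leaves out the ranges $1\ll x\ll1/r$ and $|t|\gg1/r$. We remove all of these restrictions.

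A \emph{nonnegative specialization} $\rho$ is given by a number $\gamma\ge0$ and finitely or countably many \emph{variables} $a_i>0$ with finite sum, through
\[
F(\rho;z)=\sum_{k\ge0}Q_{(k)}(\rho)z^k=e^{2\gamma z}\prod_i\frac{1+a_iz}{1-a_iz}.
\]
By a theorem of Nazarov \cite{N}, there are no other specializations that are nonnegative on all Schur $Q$-functions. Given nonnegative $\rho_0^+,\rho_1^-,\rho_1^+,\dots,\rho_T^-$, the shifted Schur process assigns to strict partitions $\lambda^1,\dots,\lambda^T$ a probability proportional to
\[
\sum_{\mu}Q_{\lambda^1}(\rho_0^+)P_{\lambda^1/\mu^1}(\rho_1^-)Q_{\lambda^2/\mu^1}(\rho_1^+)\cdots P_{\lambda^T}(\rho_T^-).
\]
We assume only that the total weight is finite. This means $ab<1$ whenever $b$ is a variable of $\rho_i^+$ and $a$ is a variable of $\rho_j^-$ with $i<j$. The case $T=1$ is the shifted Schur measure of \cite{TW,Mat}.

For a set $X=\{(t_i,x_i)\}_{i=1}^n$ of distinct sites with $x_i\ge1$, let $\rho(X)$ be the probability that $x_i$ is a part of $\lambda^{t_i}$ for all $i$. For a single site we write $\rho(t,x)$, or $\rho(x)$ if $T=1$. Put
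\begin{equation}\label{J}
J_t(z)=\frac{\prod_{m\ge t}F(\rho_m^-;z)}{\prod_{m<t}F(\rho_m^+;1/z)},\qquad f_t(z)=\frac{zJ_t'(z)}{J_t(z)}.
\end{equation}
We will see that $f_t(z)=x$ has at most one root $\zeta=Re^{i\theta}$ in the upper half-plane, and that $\theta<\pi/2$. If there is no root, we call $(t,x)$ \emph{frozen} and set $\theta=0$. In both cases let
\[
N=\frac{x}{\cos\theta}\ge x,\qquad \eps=\min\Big(\frac1{N^{1/4}},\frac1{N\theta^3}\Big).
\]

Let $\cC^+_{R,\theta}$ and $\cC^-_{R,\theta}$ be the arcs of $|z|=R$ that go from $Re^{-i\theta}$ to $Re^{i\theta}$ through $R$ and through $-R$, respectively. Define
\[
\cK_{R,\theta}(s,y;s',y')=\frac1{2\pi i}\int_{\cC^\pm_{R,\theta}}\frac{J_s(z)}{J_{s'}(z)}\frac{dz}{z^{y-y'+1}},
\]
with the plus sign if $s\ge s'$ and the minus sign otherwise. At a frozen site we take this kernel to be $0$. For $s=s'$ and $R=1$ it is the discrete sine kernel $\sin(\theta(y-y'))/\pi(y-y')$.

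For two kernels $K_1,K_2$, let $M[K_1,K_2]$ be the skew-symmetric $2n\times2n$ matrix whose entries above the diagonal are
\[
M(i,j)=\begin{cases}(-1)^{x_j}K_2(t_i,x_i;t_j,-x_j)&i<j\le n,\\
K_1(t_i,x_i;t_{j'},x_{j'})&i\le n<j,\\
(-1)^{x_{i'}}K_2(t_{i'},-x_{i'};t_{j'},x_{j'})&n<i<j,\end{cases}
\]
where $i'=2n+1-i$.

Distance in time is measured by $\|\rho\|_R=\gamma R+\sum_ia_iR/(1+a_i^2R^2)$, to which each variable contributes at most $1/2$. Let $t_-$ and $t_+$ be the least and the greatest time in $X$. We call $X$ \emph{$L$-local at $(t,x)$} if it contains $(t,x)$ and, unless that site is frozen,
\begin{equation}\label{local}
|x_i-x|\le\frac L\theta\ \text{ for all }i,\qquad \ell:=\sum_{t_-\le m<t_+}\big(\|\rho_m^-\|_R+\|\rho_m^+\|_{1/R}\big)\le L.
\end{equation}

\begin{tA}
For all $n$ and $L\ge1$ there is a constant $C=C(n,L)$ such that the following holds for every nonnegative shifted Schur process, every site $(t,x)$, and every set $X$ of $n$ sites that is $L$-local at $(t,x)$.

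a) We have
\[
\big|\rho(X)-\det[\cK_{R,\theta}(t_i,x_i;t_j,x_j)]_{i,j=1}^n\big|\le C(\eps+x^{-2})\le2Cx^{-1/4}.
\]

b) If $\theta>\pi/4$, then
\[
\big|\rho(X)-\Pf M[\cK_{R,\theta},\cK_{R,\pi/2}]\big|\le C/N.
\]
\end{tA}

When $\theta\le\pi/4$, the term $x^{-2}$ is $O(\eps)$. So the two parts together give an approximation with error $O(\eps)$ at every site. We show that the exponent $1/4$, the term $x^{-2}$ and the rate $1/N$ cannot be improved. At a single time one can do better by replacing $\theta/\pi$ with the true density.

\begin{tB}
For every $L\ge1$ there is a constant $C=C(L)$ with the following property. For every nonnegative shifted Schur measure and every $x\ge1$, the set of parts of $\lambda$ in $[x,x+L]$ is within total variation distance $Cx^{-1/2}$ of the discrete sine process of density $\rho(x)$, restricted to that interval.

The exponent $1/2$ cannot be increased, even if the sine process is replaced by an arbitrary translation invariant process depending on the measure and on $x$.
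\end{tB}

For $\mathfrak M_q$, Theorem A gives the kernels of \cite{V1} as soon as $x+r^{-1}e^{-r|t|/2}$ is large. The error is $O(r)$ in the bulk and at its boundary $\chi=0$ (Corollary \ref{spp}).

The discrete sine process was found as a local limit of random partitions in \cite{BOO}. Its extensions in time come from \cite{OR1,B}, and the Pearcey cusps that make our exponents optimal were first studied for plane partitions in \cite{OR2}. For strict partitions, the edge was treated in \cite{TW,Mat} and the height fluctuations of $\mathfrak M_q$ in \cite{V2}. Recently Aida and Kimura \cite{AK} found limit shapes and multicritical edge limits for dilations of a fixed specialization. Their specializations need not be nonnegative, and we do not cover those. The closest results in spirit concern ordinary determinantal models with general data \cite{Me,GP,L}. They give convergence to the sine kernel under assumptions that keep the critical point away from the real axis. We know of no earlier estimate that is uniform over all parameters and all sites.

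We start from the Pfaffian formula of \cite{V1}. As in \cite{OR1,V1}, we deform a double contour integral so that the main term appears as a residue. The uniqueness of the nonreal critical point is also a familiar feature of such models \cite{Me,GP}. The new step is the choice of contours. We write the derivative of the action as a fixed rational function times a function with positive imaginary part. The action is then monotone along explicit level curves, at a rate bounded below in terms of $N$, whatever the specializations are.

Section 2 collects the formulas for the correlation functions and proves this factorization. Section 3 proves Theorems A and B and their optimality. Section 4 treats strict plane partitions. Section 5 is an appendix on the level curves. We write $c,C$ for positive constants, which never depend on the specializations or the site.

\section{The shifted Schur process}

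\subsection{Correlation functions}

Let $I_s=(\max b,\min1/a)\subset(0,\infty)$, where $b$ runs over the variables in the denominator of $J_s$ and $a$ over those in the numerator. This interval is nonempty, and both of its endpoints are nondecreasing in $s$. Put
\begin{equation}\label{K}
K(s,y;s',y')=\frac1{(2\pi i)^2}\oint\oint\frac{z+w}{2(z-w)}\,\frac{J_s(z)z^{-y}}{J_{s'}(w)w^{-y'}}\,\frac{dw}w\frac{dz}z.
\end{equation}
The contours are circles with $|z|\in I_s$ and $|w|\in I_{s'}$, where $|z|>|w|$ if $s\ge s'$ and $|z|<|w|$ otherwise. Theorem A of \cite{V1} states that
\begin{equation}\label{Pf}
\rho(X)=\Pf M[K,K].
\end{equation}
It is proved there for formal series, and for our specializations both sides converge absolutely. Since $J_s(-z)=1/J_s(z)$, the kernel $K_{y,y'}(s,s')$ of \cite{V1} is our $(-1)^{y'}K(s,y;s',-y')$. (The general formula for $J$ is printed there without the inverse on the second product. The commutation relations and the application in that paper give \eqref{J}.)

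We use three simple facts.
\begin{itemize}
\item In $\Pf M[K_1,K_2]$, the terms that avoid the two diagonal blocks add up to $\det[K_1(t_i,x_i;t_j,x_j)]$. Every other term contains an entry from each diagonal block.
\item The Pfaffian and this determinant are unchanged if row and column $i$ are divided, and row and column $i'$ multiplied, by the same number. We call this a change of \emph{gauge}.
\item Multiplying the parameters of all $\rho_m^-$ by $R$ and dividing those of all $\rho_m^+$ by $R$ does not change the measure. It replaces $\zeta$ by $\zeta/R$ and changes the kernels only by a gauge. We may therefore \emph{rescale} to $R=1$.
\end{itemize}

\begin{lemma}\label{model}
Let $\zeta=e^{i\theta}$ with $0<\theta\le\pi/2$. Then $|\cK_{1,\theta}(s,y;s',y')|\le|J_s(\zeta)/J_{s'}(\zeta)|$, with an extra factor $\theta/\pi$ if $s\ge s'$. The determinant in Theorem A is at most $n!\,\theta/\pi$ in absolute value. Finally, for $k=y-y'\ne0$ and any $R$,
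\[
|\cK_{R,\pi/2}(s,y;s',y')|\le\frac{R^{-k}}{\pi|k|}.
\]
\end{lemma}

\begin{proof}
For $s\ge s'$, the ratio $J_s/J_{s'}$ is the product of $F(\rho_m^-;z)^{-1}F(\rho_m^+;1/z)^{-1}$ over $s'\le m<s$. It is analytic off $(-\infty,0]$. On circles its modulus is nondecreasing in $|\arg z|$, and it equals $1$ on the imaginary axis. For $s<s'$ we have the reciprocal of such a function. In both cases the modulus on the arc is largest at the endpoints, which gives the first bound. The second follows because every term of the determinant has a factor with $t_i\ge t_j$.

For the third, note that $|J_s/J_{s'}|\le1$ in the half-plane containing the arc. Push the arc to infinity if $k>0$ and to $0$ if $k<0$. What remains is an integral over two pieces of the imaginary axis.
\end{proof}

We call the process \emph{finite} if each specialization has $\gamma=0$ and finitely many variables. Then $J_s$ is rational, with poles at $1/a$ and $-b$ and zeros at $-1/a$ and $b$.

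\begin{lemma}\label{residue}
Let the process be finite. Let $\Gamma,\Gamma'$ be piecewise smooth, positively oriented Jordan curves, symmetric about the real axis, which meet it only at $z_\pm$ and $w_\pm$ respectively, where $z_-<w_-<0<z_+<w_+$. Assume that
\begin{itemize}
\item $\Gamma$ encloses the negative poles of $J_s$, and the positive ones lie outside it;
\item $\Gamma'$ encloses the positive zeros of $J_{s'}$, and the negative ones lie outside it;
\item $\Gamma\cap\Gamma'=\{\varrho e^{\pm i\phi}\}$.
\end{itemize}
Then $K=\cK_{\varrho,\phi}+E$, where $E$ is the iterated integral \eqref{K} over $z\in\Gamma$, $w\in\Gamma'$.
\end{lemma}

\begin{proof}
Let $s\ge s'$. The $w$-integral in \eqref{K} continues to a rational function of $z$ whose finite poles lie at $0$ and at the positive zeros of $J_{s'}$. The latter are cancelled by zeros of $J_s$, so the $z$-contour can be moved to $\Gamma$. The continued function equals the integral over $\Gamma'$, plus $z^{y'}/J_{s'}(z)$ when $z$ is inside $\Gamma'$. The extra term is thus integrated over the part of $\Gamma$ through $z_+$, which can be deformed to $\cC^+_{\varrho,\phi}$.

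For $s<s'$, the poles of the $w$-integral lie at the negative zeros of $J_{s'}$ and are again cancelled. The extra term is now $-z^{y'}/J_{s'}(z)$ for $z$ outside $\Gamma'$, and it gives $\cC^-_{\varrho,\phi}$.
\end{proof}

\subsection{The critical point}

For $u>0$ and $\im z>0$ put
\begin{equation}\label{phi}
\varphi_u(z)=\frac{2uz}{u^2-z^2}=2u\,\frac{(u^2-|z|^2)\re z+i(u^2+|z|^2)\im z}{|u^2-z^2|^2}.
\end{equation}
Note that
\begin{equation}\label{denom}
|u^2-z^2|\ge(u^2+|z|^2)\sin(\arg z).
\end{equation}
Let $\nu$ be a signed measure on $(0,\infty)$ with $\int u(1+u^2)^{-1}d|\nu|<\infty$, and let $f=\int\varphi_u\,d\nu(u)$. We say that $p>0$ \emph{separates} $\nu$ if $\nu\ge0$ on $[p,\infty)$ and $\nu\le0$ on $(0,p]$. For a finite process, $f_t$ has this form with $\nu=\sum_a\delta_{1/a}-\sum_b\delta_b$, and every $p\in I_t$ separates $\nu$.

\begin{lemma}\label{herglotz}
Let $p$ separate $\nu$, and suppose that $f(\zeta)=x>0$, where $\zeta=e^{i\theta}$ and $0<\theta<\pi$. Then $\theta<\pi/2$. Put $N=x/\cos\theta$, $\Pi(z)=(z-\zeta)(z-\bar\zeta)$ and
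\[
H(z)=\frac{(f(z)-x)(z^2-p^2)}{\Pi(z)}.
\]
Then for all $z$ in the upper half-plane
\begin{equation}\label{ImH}
\im H(z)\ge\frac{(1+p^2)N\im z}{2(1+|z|^2)}.
\end{equation}
In particular, $\zeta$ is simple and is the only root of $f=x$ in the upper half-plane.
\end{lemma}

\begin{proof}
By \eqref{phi}, the equation $f(\zeta)=x$ says that
\[
\cos\theta\int\frac{2u(u^2-1)}{|u^2-\zeta^2|^2}\,d\nu=x,\qquad\int\frac{2u(u^2+1)}{|u^2-\zeta^2|^2}\,d\nu=0.
\]
Since $2(u^2-p^2)=(1+p^2)(u^2-1)+(1-p^2)(u^2+1)$, we obtain
\begin{equation}\label{mass}
4\cos\theta\int\frac{u(u^2-p^2)}{|u^2-\zeta^2|^2}\,d\nu=(1+p^2)x.
\end{equation}
The integral is nonnegative, so $\cos\theta>0$.

Next, $(f(z)-x)/\Pi(z)$ is the divided difference $f[\zeta,\bar\zeta,z]$. From $\varphi_u(z)=\sum_{v=\pm u}u/(v-z)$ we get
\[
\varphi_u[\zeta,\bar\zeta]=\sum_{v=\pm u}\frac u{\Pi(v)},\qquad\varphi_u[\zeta,\bar\zeta,z]=\sum_{v=\pm u}\frac u{\Pi(v)(v-z)}.
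\]
Also $(z^2-p^2)/(v-z)=(u^2-p^2)/(v-z)-v-z$, and $f[\zeta,\bar\zeta]=0$. Hence
\[
\im H(z)=\im z\int\sum_{v=\pm u}\frac{u(u^2-p^2)}{\Pi(v)|v-z|^2}\,d\nu(u).
\]
To conclude, use $|v-z|^2\le(1+u^2)(1+|z|^2)$, the identity $\sum_v1/\Pi(v)=2(1+u^2)/|u^2-\zeta^2|^2$, and \eqref{mass}.
\end{proof}

We now reduce the theorems to finite processes. In each specialization keep the first $k$ variables, and replace $\gamma$ by $k$ variables equal to $\gamma/k$. As $k\to\infty$, the functions $J_s$ and $f_s$ converge, and so does $\rho(X)$ by \eqref{Pf}. This settles the reduction for the upper bound in Theorem B.

By Hurwitz's theorem and Lemma \ref{herglotz}, the limiting equation $f_t=x$ has at most one root in the upper half-plane. Such a root has $\theta<\pi/2$, because $f_t$ is imaginary on the imaginary axis. If it exists, then the approximating roots $\zeta_k$ converge to it, and all quantities in Theorem A converge.

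If $(t,x)$ is frozen, we claim that $\theta_k\to0$. Otherwise, along a subsequence, $\theta_k\ge c$ and $\zeta_k$ tends to $\infty$ or $0$, say to $\infty$. The terms of $f_t(\zeta_k)$ coming from the $\rho_m^+$ then have a sum tending to $0$. Since $f_t(\zeta_k)$ is real, the imaginary part of the sum of the other terms tends to $0$. So does its real part, because $|\re\varphi_u(\zeta_k)|\le\cot\theta_k\im\varphi_u(\zeta_k)$. This contradicts $x\ge1$. Therefore the finite case gives $\rho(X)\le\rho(t,x)\le Cx^{-1/4}$ in the limit (see \eqref{one} below), which is Theorem A at a frozen site.

\section{Asymptotics of the correlation functions}

\subsection{The contours}

Let $\nu,x,\zeta,N$ be as in Lemma \ref{herglotz}. Define the action $S$ and a function $\Phi_p$ by
\[
S'(z)=\frac{f(z)-x}z,\qquad\Phi_p'(z)=\frac{\Pi(z)}{z(z^2-p^2)},\qquad\text{so that}\quad S'=H\Phi_p'.
\]
By Lemma \ref{arcs} of the Appendix, four level arcs of $\re\Phi_p$ go from $\zeta$ to the real axis. Two \emph{inner} arcs, along which $|z|$ decreases, end in $(0,p)$ and $(-p,0)$. Two \emph{outer} arcs, along which $|z|$ increases, end in $(p,\infty)$ and $(-\infty,-p)$.

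Let both $p_1$ and $p_2$ separate $\nu$. We use the inner arcs of $\Phi_{p_1}$ and the outer arcs of $\Phi_{p_2}$. Let $\Gamma$ consist of the arcs ending in $(0,p_1)$ and $(-\infty,-p_2)$ together with their complex conjugates. Let $\Gamma'$ consist of the arcs ending in $(-p_1,0)$ and $(p_2,\infty)$ together with their conjugates. For $\im z\ge0$ put
\[
d(z)=d(\bar z)=\frac{|z-\zeta|}{\min(1,|z|)},\qquad\text{and let}\quad\omega(d)=\frac{d^2(d+\theta)^2}{(1+d)^3}.
\]
The function $d$ is invariant under $z\mapsto1/\bar z$, and $|z|^{\pm1}\le1+d(z)$.

\begin{proposition}\label{decay}
With an absolute constant $c$,
\[
\re S(\zeta)-\re S(z)\ge cN\omega(d(z))\ \text{ on }\Gamma,\qquad\re S(w)-\re S(\zeta)\ge cN\omega(d(w))\ \text{ on }\Gamma'.
\]
In particular, $\Gamma\cap\Gamma'=\{\zeta,\bar\zeta\}$.
\end{proposition}

\begin{proof}
Consider an outer arc, and write $p=p_2$ and $\Phi=\Phi_p$. Along the arc $d\Phi$ is imaginary and nonzero, so $d\re S=-\im H\,d\im\Phi$ has constant sign. At the real endpoint, $\Phi'$ is positive in $(p,\infty)$ and negative in $(-\infty,-p)$. So $\re S$ increases along the first arc and decreases along the second.

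By Lemma \ref{arcs}(i), $|z^2-p^2|\le C(1+p^2)$ on the arc. Hence \eqref{ImH} gives
\[
|d\re S|=\im H\,|\Phi'|\,|dz|\ge cN\,\frac{\im z\,|z-\zeta|\,|z-\bar\zeta|}{|z|^3}\,|dz|.
\]
Fix $z$ on the arc and let $d=|z-\zeta|$. Between $\zeta$ and $z$ there is a subarc of length at least $d/4$ whose points $z'$ satisfy $d/4\le|z'-\zeta|\le d/2$. The length of the arc beyond each such $z'$ is at least $d/2$, so $\im z'\ge cd$ by Lemma \ref{arcs}(ii). Also $\im z'\ge\sin\theta-d/2$. Thus $|z'-\bar\zeta|\ge\im z'\ge c(d+\theta)$, while $|z'|\le1+d$. Integrating over the subarc proves the bounds on the outer arcs.

For the inner arcs, apply this to $f(1/z)$. That function corresponds to minus the image of $\nu$ under $u\mapsto1/u$, which is separated by $1/p_1$. It has the same root $\zeta$, and its action is $-S(1/z)$.
\end{proof}

\subsection{Local statistics}

Let the process be finite, and fix times $t_-\le t_+$. For $t_-\le s\le t_+$ write
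\[
J_s=J_*G_s,\qquad J_*(z)=\frac{\prod_{m\ge t_+}F(\rho_m^-;z)}{\prod_{m<t_-}F(\rho_m^+;1/z)},\qquad f_*=\frac{zJ_*'}{J_*}.
\]
If $t_-=t_+=t$, then $J_*=J_t$. In the next three claims, $\zeta=e^{i\theta}$ is a root of $f_*=x$ in the upper half-plane, $N=x/\cos\theta$, and $\ell$ is the sum in \eqref{local} with $R=1$. We put
\[
\eta=\min\big(N^{-1/4},\,N^{-1/2}\theta^{-1}\big),\qquad g_s=|J_s(\zeta)|.
\]
Fix a constant $C_0$. We assume that $s,s'\in[t_-,t_+]$, that $y,y'\in\mathbb Z$, and that
\[
\max\big(1,\ \ell/\theta,\ |y-x|,\ |y'-x|\big)\le\Lambda\le C_0/\eta,\qquad N\ge N_1.
\]
Here $N_1$ and the constants in the claims depend only on $C_0$.

\begin{claim}\label{c1}
We have $|(K-\cK_{1,\theta})(s,y;s',y')|\le C\eta\,g_s/g_{s'}$. The Laurent coefficients in the annulus $|z|\in I_s$ satisfy $|[z^y]J_s|\le C\eta g_s$ and $|[z^{-y}]J_s^{-1}|\le C\eta/g_s$.
\end{claim}

\begin{claim}\label{c2}
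If $y,y'>0$, then
\[
\frac{|K(s,y;s',-y')|}{g_sg_{s'}}+g_sg_{s'}|K(s,-y;s',y')|\le C\Big(\eta+\frac1{y+y'}\Big).
\]
\end{claim}

\begin{claim}\label{c3}
If $N\theta^4\ge1$ and $\Lambda\ge1/\theta$, then $|(K-\cK_{1,\theta})(s,y;s',y')|\le C\Lambda\eta^2g_s/g_{s'}$.
\end{claim}

\begin{claim}\label{c4}
If $t_-=t_+=t$ and $(t,x)$ is frozen, then after a rescaling Claims \ref{c1} and \ref{c2} hold with an auxiliary point $\zeta=e^{i\theta}$ in place of the root. Its argument $\theta>0$ can be taken arbitrarily small.
\end{claim}

We first derive the theorems from the claims. Taking $t_\pm=t$ in Claims \ref{c1} and \ref{c4}, we get at every site
\begin{equation}\label{one}
|\rho(t,x)-\theta/\pi|\le CN^{-1/4}.
\end{equation}
(For $N<N_1$ this is trivial.) Expanding $(z+w)/2(z-w)$ in \eqref{K} gives $\rho(t,x)=\frac12c_x+\sum_{y>x}c_y$, where $c_y=[z^y]J_t\cdot[z^{-y}]J_t^{-1}$. The same two claims therefore yield
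\begin{equation}\label{lip}
|\rho(t,x+1)-\rho(t,x)|=\tfrac12|c_x+c_{x+1}|\le Cx^{-1/2}.
\end{equation}
By approximation, \eqref{one} and \eqref{lip} hold for all nonnegative specializations.

\begin{proof}[Proof of Theorem A]
Let $D$ be a large constant depending on $L$. Rescale so that $R=1$. We note that $1\le|F(\rho;e^{i\phi})|\le e^{C\|\rho\|_1}$ for $\pi/5\le|\phi|\le\pi/2$. So in part b) the ratios $|J_s/J_{s'}|$ are bounded at $\zeta$. By Lemma \ref{model}, the approximating matrix in b) then has bounded entries, and those in its diagonal blocks are at most $1/(x_i+x_j)$.

Suppose first that $N\theta^4<D$. Then $\theta\le CN^{-1/4}\le C\eps$. We have $\rho(X)\le\rho(t,x)\le C\eps$ by \eqref{one}, and the determinant is $O(\theta)$ by Lemma \ref{model}. This proves a). In b), $N$ is bounded and the estimate is trivial.

Now let $N\theta^4\ge D$, so that $N$ is large and $\eps=N^{-1}\theta^{-3}\le\theta/D$. In the disc $|z-\zeta|\le\frac12\sin\theta$, formulas \eqref{denom} and \eqref{ImH} give
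\[
|f_t(z)-f_*(z)|\le CL/\theta,\qquad|f_t(z)-x|\ge cN\theta^2|z-\zeta|.
\]
By Rouch\'e's theorem, $f_*=x$ has a root $\zeta_*$ with $|\zeta_*-\zeta|\le C\eps$, where $C$ does not depend on $D$. We mark the quantities attached to $\zeta_*$ by a star. Then $\theta_*/\theta$ is close to $1$. Moreover $N_*\ge cN$. For $\theta\le\pi/4$ this holds because $N_*\ge x$, and for $\theta>\pi/4$ because $\cos\theta_*\le(x+C)/N$. For large $D$ we therefore have
\[
N_*\theta_*^4\ge1,\qquad N_*\ge N_1,\qquad\eta_*\le\theta_*,\qquad\eta_*^2/\theta\le C\eps.
\]

Rescale again so that $|\zeta_*|=1$. The claims apply at $\zeta_*$ with $\Lambda=C/\theta$. Use the gauge given by the numbers $g_{t_i}$. By Claim \ref{c3} and Lemma \ref{model}, the entries of the off-diagonal block of $M[K,K]$ are bounded, and they differ by $O(\eps)$ from those of $\cK_{1,\theta_*}$. The integrand defining $\cK$ has logarithmic derivative $O(1/\theta)$ on the segment $[\zeta_*,\zeta]$. So replacing $\cK_{1,\theta_*}$ by $\cK_{R,\theta}$ costs another $O(\eps)$.

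We have $x_i\ge cx$ for all $i$. Indeed, if $\theta\le\pi/4$, then $L/\theta\le LN^{1/4}\le x/2$, and otherwise $|x_i-x|\le2L$. By Claim \ref{c2}, the entries of the diagonal blocks are $O(\eta_*+1/x)$. They contribute $O(\eta_*^2+x^{-2})$ to the Pfaffian, and a) follows.

For b), note that $\eps\le C/N$. If $x\ge\sqrt N$, the approximating Pfaffian differs from the determinant by $O(x^{-2})=O(1/N)$, and a) suffices.

Let $x<\sqrt N$. All ratios $g_s/g_{s'}$ are bounded, so we use no gauge. As before, the off-diagonal block is correct up to $O(1/N)$. To the diagonal blocks we apply Claim \ref{c3} with $y=\pm x_i$, $y'=\mp x_j$ and $\Lambda=Cx\le C/\eta_*$. It shows that $K=\cK_{1,\theta_*}+O(x/N)$ there. Now $R=1+O(1/N)$ and $|\zeta_*-iR|\le Cx/N$, and the powers $z^{\pm(x_i+x_j)}$ are bounded on the segment $[\zeta_*,iR]$. Hence in the diagonal blocks
\[
K=\cK_{R,\pi/2}+O(x/N),\qquad\cK_{R,\pi/2}=O(1/x).
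\]
These entries occur in pairs and $x/N\le1/x$. So they produce an error $O(1/N)$ in the Pfaffian.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem B]
We may assume that $x$ is large. Put $\theta'=\pi\rho(x)$. By inclusion and exclusion, it suffices to show that $\rho(X)=\det\cK_{1,\theta'}+O(x^{-1/2})$ for each nonempty $X\subset[x,x+L]$. For $|X|=1$ this is \eqref{lip}.

Let $|X|\ge2$. If $x$ is frozen, use Claim \ref{c4} with $N\theta^4<1$. Put $\delta=\eta$ if $N\theta^4<1$, and $\delta=\eta^2/\theta$ otherwise. In both cases $\delta(\theta+\delta)\le2\eta^2$. Claim \ref{c1} or Claim \ref{c3} gives $K=\cK_{1,\theta}+O(\delta)$ on $[x,x+L]^2$, and in particular $\theta'=\theta+O(\delta)$. So $K$ and $\cK_{1,\theta'}$ are both $O(\theta+\delta)$, and they differ by $O(\delta)$. Their determinants have size at least two, and so differ by $O(\eta^2)$. By Claim \ref{c2}, the diagonal blocks add $O(\eta^2+x^{-2})$. Finally, $\eta^2\le x^{-1/2}$.
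\end{proof}

We turn to the proofs of the claims.

\begin{proof}[Proof of Claim \ref{c1}]
Choose $p_1\in I_{t_-}$ and $p_2\in I_{t_+}$. Both separate the measure of $f_*$. Let $\Gamma,\Gamma'$ be the corresponding contours, and take $e^{S}=J_*z^{-x}$. All variables of $J_s$ satisfy $1/a>p_1$ and $b<p_2$, so Lemma \ref{residue} applies and $K-\cK_{1,\theta}=E$. We show that
\begin{equation}\label{key}
\begin{aligned}
\max(|z|,|z|^{-1})\,|J_s(z)z^{-y}|&\le Cg_s\,e^{-d(z)/\eta}&&\text{on }\Gamma,\\
\max(|w|,|w|^{-1})\,|J_{s'}(w)^{-1}w^{y'}|&\le Cg_{s'}^{-1}e^{-d(w)/\eta}&&\text{on }\Gamma'.
\end{aligned}
\end{equation}

Up to sign, $G_s$ is a product of factors $(z+u)/(z-u)$ with $u>p_1$ or $-p_2<u<0$. No such $u$ lies in the two intervals where the arcs of $\Gamma$ end. On the outer arc, Lemma \ref{arcs}(iii) and \eqref{denom} give
\[
\Big|\frac{z+u}{z-u}\cdot\frac{\zeta-u}{\zeta+u}\Big|=\Big|1+\frac{2u(\zeta-z)}{(z-u)(\zeta+u)}\Big|\le1+\frac{C|u|\,d(z)}{\theta(1+u^2)}.
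\]
The two sides are invariant under $(z,u)\mapsto(1/\bar z,1/u)$, so the bound holds on the inner arc too. Thus $|G_s(z)/G_s(\zeta)|\le e^{C\ell d/\theta}$ on $\Gamma$. The poles of $1/G_{s'}$ lie in $(0,p_2)\cup(-\infty,-p_1)$, so the same bound holds for $1/G_{s'}$ on $\Gamma'$.

By Proposition \ref{decay}, the left sides of \eqref{key} are at most $g_s$ and $g_{s'}^{-1}$ times $\exp(-cN\omega(d)+C\Lambda d)$. For $d\le1$ we have $8N\omega(d)\ge(d/\eta)^2-1$. For $d\ge1$ we have $8N\omega(d)\ge Nd$. Since $\Lambda\le C_0/\eta\le2C_0\sqrt N$, this proves \eqref{key} for large $N_1$.

The contours are regular in the sense of the Appendix, so the part of each where $d\le\varrho$ has length $O(\varrho)$. Hence $e^{-d/\eta}$ has $L^1$ norm $O(\eta)$ and $L^2$ norm $O(\eta^{1/2})$ on them. The first fact bounds the Laurent coefficients. The second, together with \eqref{david} and $(z+w)/zw=1/z+1/w$, bounds $E$.
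\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
For $K(s,y;s',-y')$, use Lemma \ref{residue} with the contours $\Gamma$ and $-\Gamma$. The modulus is strictly monotone along the upper half of $\Gamma$, and this half crosses the imaginary axis once, at a point $i\varrho$. So the two contours meet only at $\pm i\varrho$, and the hypotheses of the lemma hold.

Since $|J_{s'}(w)^{-1}w^{-y'}|=|J_{s'}(-w)(-w)^{-y'}|$, the first line of \eqref{key} controls both integrands. By \eqref{david}, $|E|\le C\eta g_sg_{s'}$. By Lemma \ref{model}, the residue term is at most $\varrho^{-y-y'}/(y+y')$. Finally, $\varrho^{-y}=|J_s(i\varrho)(i\varrho)^{-y}|\le Cg_s$ by \eqref{key}, and likewise $\varrho^{-y'}\le Cg_{s'}$.

For $K(s,-y;s',y')$, use the contours $-\Gamma'$ and $\Gamma'$ and the second line of \eqref{key} in the same way.
\end{proof}

\begin{proof}[Proof of Claim \ref{c3}]
Here $\eta=N^{-1/2}\theta^{-1}\le\theta$. The Schwarz--Pick lemma gives $|H'|\le\im H/\im z$. So $S'(z)/(z-\zeta)$ has logarithmic derivative $O(1/\theta)$ in the disc $|z-\zeta|\le\frac12\sin\theta$. By \eqref{ImH}, $\kappa:=|S''(\zeta)|/2\ge c\eta^{-2}$. It follows that in a disc of radius $c\theta$ about $\zeta$ there is a conformal coordinate $v$ with
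\[
S=S(\zeta)-\kappa v^2,\qquad\tfrac12\le|dv/dz|\le2.
\]
In this disc $G_s(z)z^{x-y}$ and $G_{s'}(z)z^{x-y'}$ have logarithmic derivative $O(\Lambda)$. Let $V=\{|v|\le c'\theta\}$, where $c'$ is so small that the coordinate extends to $|v|\le2c'\theta$.

Consider the last exits of the four arcs from $V$. Those of $\Gamma$ lie in the sectors $\re v^2>0$, and those of $\Gamma'$ in the sectors $\re v^2<0$. The arcs are disjoint and their real endpoints alternate, so there is one exit in each of the four sectors. Replace the part of each arc before its exit by the radius of $V$ that bisects the sector, followed by the short piece of $\partial V$ leading to the exit. Do the same at $\bar\zeta$.

On the radii $|\re v^2|=|v|^2$, and on the pieces of $\partial V$ it is at least its value at the exit. So the bounds of Proposition \ref{decay} and \eqref{key} still hold. The new contours are regular, and Lemma \ref{residue} applies to them. We split $E$, divided by $g_s/g_{s'}$, into three kinds of terms.

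If $z$ or $w$ is off the radii, then $d\ge c\theta$ for that variable. By \eqref{david} these terms are $O(\eta e^{-c\theta/\eta})=O(\eta^2/\theta)$.

If one variable is on the radii at $\zeta$ and the other on the radii at $\bar\zeta$, then $|z-w|\ge c\theta$. The $L^1$ bounds give $O(\eta^2/\theta)$ again.

There remain an integral at $\zeta$ and its complex conjugate. The former has the form
\[
\iint\frac{h(v,v')}{v-v'}\,e^{-\kappa(|v|^2+|v'|^2)}\,dv'\,dv,\qquad v\in[-c'\theta,c'\theta],\quad v'\in i[-c'\theta,c'\theta].
\]
The function $h$ collects $G_s(z)z^{x-y}$, the reciprocal of $G_{s'}(w)w^{x-y'}$, and a factor that is analytic and bounded for $|v|,|v'|\le2c'\theta$. Therefore
\[
|h(v,v')-h(0,0)|\le C\Lambda(|v|+|v'|)e^{C\Lambda(|v|+|v'|)}.
\]
The contribution of $h(0,0)$ vanishes by the symmetry $(v,v')\mapsto(-v,-v')$. Since $|v|+|v'|\le2|v-v'|$ and $\Lambda\le C\sqrt\kappa$, the rest is $O(\Lambda/\kappa)=O(\Lambda\eta^2)$.
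\end{proof}

\begin{proof}[Proof of Claim \ref{c4}]
Fix $p\in I_t$ and $0<\delta\le1$. Add $\delta\operatorname{sgn}(u-p)\,du/u$ to the measure of $f_t$. The result is still separated by $p$. In the upper half-plane it gives the function
\[
f^\delta=f_t+\delta f^\circ,\qquad f^\circ(z)=2\log\frac{p+z}{p-z}-i\pi.
\]
We have $f^\circ=-i\pi+O(z)$ at $0$ and $f^\circ=i\pi+O(1/z)$ at $\infty$, and the singularities at $\pm p$ are integrable. So $\re\int f^\circ dz/z$ is bounded, and by scaling its oscillation does not depend on $p$.

We show that $f^\delta=x$ has a root. Take the sector $\sigma\le|z|\le1/\sigma$, $\sigma'\le\arg z\le\pi/2$, and remove the disc $|z-p|<\sigma$. Here $\sigma$ is small and $\sigma'$ is much smaller. Regard the result as a quadrilateral. On the side around $p$ we have $\re f^\delta>x$. On the opposite side, which lies on the imaginary axis, $\re f^\delta=0$.

The third side consists of the large circular arc and the piece of the ray beyond $p$. On it $\im f^\circ$ is close to $\pi$. On the circular arc $f_t$ is small. On the ray, the terms of $f_t$ with $u>p$ have positive imaginary part, and the others have imaginary part tending to $0$ with $\sigma'$. Hence $\im f^\delta>0$ on this side. In the same way $\im f^\delta<0$ on the fourth side. The Poincar\'e--Miranda theorem now gives a root $\zeta_\delta$.

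Since $\re f^\delta$ tends to $0$ at $0$ and $\infty$, uniformly in $\delta$, the points $\zeta_\delta$ stay in a compact annulus. As $\delta\to0$ they cannot accumulate in the upper half-plane, because $(t,x)$ is frozen. Thus $\arg\zeta_\delta\to0$.

Rescale to $|\zeta_\delta|=1$, and take the contours of Proposition \ref{decay} for $f^\delta$ with $p_1=p_2=p$. The real parts of the actions of $f^\delta$ and $f_t$ differ by $O(1)$. So \eqref{key} holds for $J_t$, and the proofs of Claims \ref{c1} and \ref{c2} go through unchanged.
\end{proof}

\subsection{Optimality}

The following proposition shows that the rates in Theorem A are attained at both ends of the range of $\eps$. Part (ii) completes the proof of Theorem B, since a translation invariant process has the same density at $x$ and at $x+1$.

\begin{proposition}
Each of the following occurs along a sequence of nonnegative shifted Schur measures and sites with $x\to\infty$.
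\begin{enumerate}
\item[(i)] $|\rho(x)-\theta/\pi|\ge cx^{-1/4}$.
\item[(ii)] $|\rho(x+1)-\rho(x)|\ge cx^{-1/2}$.
\item[(iii)] $\theta\to\pi/3$, and both errors in Theorem A are at least $c/N$.
\item[(iv)] $x^2/N\to0$, and the error in Theorem A a) is at least $cx^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k\to\infty$. Let $\rho_1^-$ have $\gamma=k(3+\sqrt2)/4$ and no variables. Let $\rho_0^+$ have $\gamma=k(3-\sqrt2)/4$ and $k$ variables equal to $b=1+\sqrt2$. Then
\[
\frac{f_1(e^\sigma)}k=3\cosh\sigma+\sqrt2\sinh\sigma-\frac1{\cosh\sigma-\sqrt2\sinh\sigma}=2-\sqrt2\,\sigma^3+O(\sigma^4).
\]
The real quartic $z(z^2-b^2)(f_1(z)-2k)$ has a triple root at $1$, so the site $2k$ is frozen. For $0<j=o(k)$, the site $2k+j$ has $\theta\sim c_*(j/k)^{1/3}$ with a constant $c_*>0$.

Take $j=\lfloor\delta k^{1/4}\rfloor$. Between $2k$ and $2k+j$, the angle $\theta$ grows by $(c_*\delta^{1/3}+o(1))k^{-1/4}$. By \eqref{lip}, the density changes by at most $C\delta k^{-1/4}$. For small fixed $\delta$, this gives (i) at one of the two sites. For large fixed $\delta$, \eqref{one} shows that the density grows by at least $k^{-1/4}$. So one of its $j$ increments is at least $ck^{-1/2}$, which is (ii).

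For the rest, let both specializations have the same $\gamma$ and no variables. Then $R=1$, $N=4\gamma$ and $\cos\theta=x/N$ for $x<4\gamma$. Take $X=\{x,x+1\}$, which is local at both of its points. The determinant is $(\theta^2-\sin^2\theta)/\pi^2$, and the Pfaffian exceeds it by $\pi^{-2}(2x+1)^{-2}$. If $x\sim N/2$, the determinants for the two base points differ by at least $c/N$, which gives (iii). If $x^2/N\to0$, Theorem A b) gives (iv).
\end{proof}

\section{Large random strict plane partitions}

By \cite[Section 3]{V1}, the measure $\mathfrak M_q$ is given by the one-variable specializations $\rho_m^-=q^{m+1/2}$ for $m\ge0$ and $\rho_m^+=q^{-m-1/2}$ for $m<0$. All the others are trivial. There are infinitely many times, but $\mathfrak M_q$ is the limit of the truncated processes, so Theorem A applies by the approximation argument of Section 2.2.

Let $0<r=-\log q\le1$. For a site $(t,x)$ put $\tau=rt$ and $\chi=rx$. Define $\theta_0\in[0,\pi/2)$, $N_0$ and $\eps_0$ by
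\[
\cos\theta_0=\min\Big(1,\cosh\frac\tau2\tanh\frac\chi2\Big),\quad N_0=x+\frac{e^{-|\tau|/2}}r,\quad\eps_0=\min\Big(\frac1{N_0^{1/4}},\frac1{N_0\theta_0^3}\Big).
\]
Let $\cB_0=0$, and for $\phi>0$ let
\[
\cB_\phi(s,y;s',y')=\frac1{2\pi i}\int_{\cC^\pm_{e^{-\tau/2},\phi}}\Big(\frac{1-z}{1+z}\Big)^{s-s'}\frac{dz}{z^{y-y'+1}}.
\]
For $\tau\ge0$ these are the angle and the kernel of \cite[Theorem B]{V1}. The case $\tau<0$ is obtained from them by the reflection $t\mapsto-t$.

\begin{corollary}\label{spp}
Let $X$ be a set of $n$ sites containing $(t,x)$, with $|t_i-t|\le L$ and $|x_i-x|\le L$ for all $i$. Then under $\mathfrak M_q$
\[
\big|\rho(X)-\det[\cB_{\theta_0}(t_i,x_i;t_j,x_j)]\big|\le C(\eps_0+x^{-2}).
\]
If $\theta_0\ge\pi/3$, then also $\big|\rho(X)-\Pf M[\cB_{\theta_0},\cB_{\pi/2}]\big|\le C/N_0$. The constant depends only on $n$ and $L$.
\end{corollary}

\begin{proof}
The function $f_t$ is real on the circle $|z|=e^{\tau/2}$, so its roots are symmetric in this circle. By uniqueness, $R=e^{\tau/2}$ whenever $\zeta$ exists. With $\alpha_m=r(m+\frac12)+|\tau|/2$, we have
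\[
U(\phi):=f_t(e^{\tau/2+i\phi})=\sum_{m\ge0}\frac{2\sinh\alpha_m\cos\phi}{\cosh^2\alpha_m-\cos^2\phi}.
\]
This is a Riemann sum for the integral
\[
U_0(\phi)=\frac1r\log\frac{\cosh(\tau/2)+\cos\phi}{\cosh(\tau/2)-\cos\phi}.
\]
As a function of $\alpha>0$, the summand has total variation $2\cot\phi$. So $|U-U_0|\le2\cot\phi$ on $(0,\pi/2)$. Both $U$ and $U_0$ are increasing convex functions of $\cos\phi$ that vanish at $\cos\phi=0$. We have $U(\theta)\le x$ and $U_0(\theta_0)\le x$, with equality when the angle is positive. In particular
\[
N\ge\frac{U(\theta)}{\cos\theta}\ge\sum_{m\ge0}\frac{2\sinh\alpha_m}{\cosh^2\alpha_m}\ge\frac{ce^{-|\tau|/2}}r,
\]
and hence $N\ge cN_0$.

Suppose $\theta\ne\theta_0$, and let $\phi_1<\phi_2$ be these two angles in increasing order. The function belonging to $\phi_1$ is at most $x$ at $\phi_1$ and at least $x-2\cot\phi_2$ at $\phi_2$. By convexity, $x\cos\phi_2\ge(x-2\cot\phi_2)\cos\phi_1$. As $x/\cos\phi_2\ge N$, this gives $\cos\phi_1-\cos\phi_2\le2/(N\sin\phi_2)$, and so
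\begin{equation}\label{angles}
|\theta-\theta_0|\le\frac C{N_0\max(\theta,\theta_0)^2}.
\end{equation}

Fix a large $D$, and suppose first that $N_0\theta_0^4<D$. Then both angles are $O(N_0^{-1/4})$. So is $\rho(X)$, by \eqref{one}, and so is the determinant, by the proof of Lemma \ref{model}. The Pfaffian estimate is trivial in this case, because $N_0$ is bounded.

Otherwise $\theta/\theta_0$ is close to $1$ and $|\theta-\theta_0|\le C\eps_0$. The set $X$ is $2L$-local, so Theorem A applies. In its kernel we may replace $\theta$ by $\theta_0$ at a cost $O(\eps_0)$, just as $\zeta_*$ was replaced by $\zeta$ above. For $s>s'$,
\[
\frac{J_s(z)}{J_{s'}(z)}=\prod_{s'\le m<s}\pm\frac{1-q^{m+1/2}z}{1+q^{m+1/2}z},
\]
with the minus sign for $m<0$. The signs and the substitution $z\mapsto q^{-t}z$ change only the gauge. After this substitution the circle has radius $e^{-\tau/2}$, and the coefficients are $q^{m+1/2-t}=1+O(r)$.

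On the arc of integration, the derivative of a factor with respect to its coefficient is at most $C/\theta_0$ times the modulus of that factor at the endpoints. So replacing the coefficients by $1$ costs $O(r/\theta_0)$. Finally, $rN_0\le1+\chi\le C/\theta_0$, and therefore $r/\theta_0\le C\eps_0$.
\end{proof}

\begin{remark}
Theorem B of \cite{V1} corresponds to $(\tau,\chi)$ converging, with $\chi$ bounded below or $x$ constant. The corollary also shows that the limit is determinantal, with $\theta_0=\pi/2$, when $\tau$ converges and $1\ll x\ll1/r$. It remains valid when $|\tau|\to\infty$, provided $N_0\to\infty$.
\end{remark}

\section{Appendix}

\subsection{The Cauchy integral}

A curve is \emph{regular} if its length in every disc of radius $\varrho$ is at most $C\varrho$. David's theorem \cite{D} says that the truncated Cauchy integrals are uniformly bounded on $L^2$ of a regular curve, with a bound depending only on the regularity constant. Apply it to the union of two closed regular curves $\Gamma,\Gamma'$ that meet in a nonempty finite set. We get
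\begin{equation}\label{david}
\Big|\int_\Gamma h_1(z)\int_{\Gamma'}\frac{h_2(w)}{z-w}\,dw\,dz\Big|\le C\|h_1\|_{L^2(\Gamma)}\|h_2\|_{L^2(\Gamma')}.
\end{equation}
No lower bound on the angle between the curves is needed.

\subsection{Level curves}

Let $\zeta=e^{i\theta}$ with $0<\theta<\pi/2$, let $p>0$, and write $\Phi=\Phi_p$. All constants below are absolute.

\begin{lemma}\label{arcs}
The level set $\re\Phi=\re\Phi(\zeta)$ contains four regular arcs that go from $\zeta$ to the real axis through the upper half-plane. The inner arcs, on which $|z|$ strictly decreases, end in $(0,p)$ and $(-p,0)$. The outer arcs, on which $|z|$ strictly increases, end in $(p,\infty)$ and $(-\infty,-p)$. The arcs with a negative endpoint cross the imaginary axis once, and the other two do not meet it. The map $z\mapsto1/\bar z$ takes the inner arcs for $p$ to the outer arcs for $1/p$.

If $z$ lies on an outer arc that ends in the open interval $I$, then:
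\begin{enumerate}
\item[(i)] $|z|\le C(1+p)$;
\item[(ii)] if $\im z\le c|z-\zeta|$, the part of the arc beyond $z$ has length at most $2\im z$;
\item[(iii)] $|z-u|\ge c|\zeta-u|$ for all real $u\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_\pm=|z\mp p|^2/\Pi(\pm p)$, $\alpha=\Pi(p)/(2+2p^2)$ and $\beta=1/(1+p^2)$. Since $\Pi(p)+\Pi(-p)=2+2p^2$, for all $z$ we have
\begin{equation}\label{AM}
\alpha\xi_++(1-\alpha)\xi_-=\beta|z|^2+1-\beta.
\end{equation}
By partial fractions, the level set is given by
\begin{equation}\label{GM}
\alpha\log\xi_++(1-\alpha)\log\xi_-=\beta\log|z|^2.
\end{equation}
Let $\psi_\alpha(v)=\log(\alpha v+1-\alpha)-\alpha\log v$. This function decreases strictly from $\infty$ to $0$ on $(0,1]$ and increases strictly to $\infty$ on $[1,\infty)$. In view of \eqref{AM}, equation \eqref{GM} is equivalent to $\psi_\alpha(\xi_+/\xi_-)=\psi_\beta(|z|^2)$.

Use $\varrho=|z|$ and $k=|z-p|^2/|z+p|^2$ as coordinates in the closed upper half-plane. They determine
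\[
\cos\arg z=\frac{\varrho^2+p^2}{2\varrho p}\cdot\frac{1-k}{1+k}.
\]
In these coordinates our equation describes four curves issuing from $(1,k(\zeta))$. On each, both $\varrho$ and $k$ are strictly monotone and tend to $0$ or $\infty$, and all four combinations occur. The right side of the last formula is unbounded on each curve. We stop each curve when this expression first reaches $\pm1$. This gives four arcs with distinct real endpoints, none equal to $0$ or $\pm p$.

The function $\re\Phi$ is strictly monotone on each of the four real intervals cut out by $0$ and $\pm p$. So each interval contains exactly one endpoint. Since $k(\zeta)<1$, the two arcs with decreasing $k$ stay in the right half-plane, and they use the two positive intervals. The other two end on the negative axis and cross the line $k=1$ once. The order of the endpoints on each half-line is determined by the monotonicity of $\varrho$.

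The statement about inversion holds because $\Phi_p(1/z)$ is a real multiple of $\Phi_{1/p}(z)$ plus a constant. Along any line, $\re\Phi$ is nonconstant and has a rational derivative of bounded degree. So the level set meets each line in a bounded number of points, and Crofton's formula gives regularity.

(i) For $|z|\ge\varrho_0=C(1+p)$ we have $|z\Phi'(z)-1|\le1/2$. Hence $\re\Phi$ varies by at most $\pi/2$ on the half-circle of radius $\varrho_0$, and along rays it grows by at least $\frac12\log(|z|/\varrho_0)$. An arc that crosses this half-circle therefore stays within $|z|\le e^\pi\varrho_0$.

For the other two properties we first show that on an outer arc
\begin{equation}\label{away}
|z\mp p|\ge c|\zeta\mp p|.
\end{equation}
Let $h(v)=v-1-\log v\ge0$. Subtracting \eqref{GM} from \eqref{AM} gives
\[
\Pi(p)h(\xi_+)+\Pi(-p)h(\xi_-)=2h(|z|^2)\le4(|z|-1)^2,
\]
where the inequality holds for $|z|\ge1$. If $\xi_\pm\le1$, then $|z|-1\le|z-\zeta|\le2|\zeta\mp p|$. So $h(\xi_\pm)\le16$, and \eqref{away} follows.

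Put $d=|z-\zeta|$. By \eqref{away} and the triangle inequality, $z$ is at distance at least $cd$ from all the zeros and poles $\zeta,\bar\zeta,0,\pm p$ of $\Phi'$. So there is a constant $c_1$ such that the disc $B$ of radius $c_1d$ about $z$ contains none of them, and $\arg\Phi'$ varies by less than $\pi/6$ in $B$.

Suppose that $\im z\le c_1d/4$. Then $B$ meets the real axis, where $\Phi'$ is real. So the level curves in $B$ make an angle of less than $\pi/6$ with the vertical. The one through $z$ reaches the real axis inside $B$, within length $2\im z$ and without passing through $\zeta$. This piece is the remainder of our arc, which proves (ii).

If $u$ is real and $|z-u|\le c_1d/4$, then $B$ contains both $u$ and the endpoint of the arc, so $u\in I$. For $u\notin I$ we thus have $|\zeta-u|\le d+|z-u|\le C|z-u|$, which is (iii).
\end{proof}

\end{document}
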